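\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ar}{\mathcal A}

\begin{document}

\title{Zermelo Wind: a universal speed limit \\ for the frame dragging effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Zermelo wind of a spacetime is its frame dragging drift velocity.
In this article I prove that Einstein's equations limit how fast this wind
can blow. In a circular, stationary, axisymmetric and asymptotically flat
spacetime obeying the weak energy condition, the angular velocity of the
wind is at most $C_*/\varrho$ at every point. Here $\varrho$ is an areal
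radius of the circle through that point and $C_*$ is an absolute constant,
whose value I do not determine. The same bound holds for every causal
trajectory, including the drift in a Randers--Finsler spacetime. No matter
model or approximation is used, and ergoregions and a non-degenerate
horizon are allowed. It follows that the linear velocity of a horizon is
universally bounded, and that equatorial orbital periods around a
reflection symmetric black hole are at least a universal multiple of its
irreducible mass.
\end{abstract}

\tableofcontents

\section{Introduction}

Zermelo's navigation problem \cite{zermelo} asks for the quickest route of
a ship carried along by a wind. Gibbons, Herdeiro, Warnick and Werner
\cite{ghww} showed that light in a stationary spacetime solves such a
problem. Building on Epstein's Hamiltonian account of frame dragging
\cite{epstein}, Chanda \cite{chanda} identified the wind with the velocity
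of a particle of zero spatial momentum. He extended this to
Randers--Finsler (RF) spacetimes, and considered the Kerr metric and the
post-Newtonian disks of \cite{jmmp} as examples. The identification is
kinematical. It holds for an arbitrary metric and puts no restriction on
the strength of the wind.

The known restrictions from the field equations are of two kinds. Maximum
principles compare the dragging rate with the angular velocity of its
source, as in the work of Pareja \cite{pareja} on fluid stars and of Pan
and Wang \cite{pw} on rotating fields. These do not limit the rotation of
the source itself. Geometric inequalities bound the angular momentum of a
horizon or a body by its size \cite{jrd,dain,khuri}. These do not bound an
angular velocity, which is measured relative to infinity and so depends on
the whole exterior.

Absolute limits have been conjectured. Herdeiro and Radu \cite{hr} proposed
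that the angular velocity of a horizon times its largest circumferential
radius, called $v_H$, never exceeds $1$. Hod \cite{hod} proposed that
orbital periods around a mass $M$ are at least $4\pi M$. Peng and Liu
\cite{pl} recently showed that the weak, null and strong energy conditions
give no positive lower bound on the period in terms of the ADM mass, and a
replacement involving the photon sphere is conjectured in \cite{photon}.
For rotating spacetimes with general matter I know of no proved bound on
$v_H$, or on the wind, with any constant.

In this article I prove such a bound. After the preliminaries, I state the
speed limit and derive it in Section~\ref{sec:limit}. The weak energy
condition is used twice. Positive energy density bounds the shear of the
wind by the curvature of the orbit space, in units set by the lapse. The
null energy condition bounds the integral of the lapse through an
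isoperimetric inequality. I combine the two on one length scale at a time
and sum over all scales out to infinity. I then apply the result to black
holes, disks and stars.

\section{Preliminaries}

Here I fix the class of spacetimes, recall the relation between wind and
drift, and define the radius that enters the bound. I set $G=c=1$.

\subsection{Zermelo form and frame dragging}
\label{sec:class}

Consider a circular, stationary and axisymmetric metric on
$\mathbb R\times\Sigma$:
\begin{equation}\label{metric}
 ds^2=-N^2dt^2+R^2(d\varphi-\omega\,dt)^2+m .
\end{equation}
Here $N$, $R$, $\omega$ are functions and $m$ is a Riemannian metric on the
two-dimensional orbit space $P=\Sigma/U(1)$. The metric of $\Sigma$ is
$\gamma=m+R^2d\varphi^2$. I call the spacetime \emph{admissible} if the
following hold.
\begin{enumerate}
\item $\Sigma$ is $\mathbb R^3$, or $\mathbb R^3$ minus an open ball about
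the origin, and $\varphi$ is the usual azimuth. The fields $\gamma$, $N$,
$\omega$ are smooth on $\Sigma$, and $N>0$ in its interior.
\item In Cartesian coordinates $X$, the fields $\gamma_{ij}-\delta_{ij}$
and $N-1$ are $O(|X|^{-\epsilon})$ for some $\epsilon>0$, their first
derivatives are $O(|X|^{-1-\epsilon})$, and $\omega\to0$ at infinity.
\item If $\Hor=\partial\Sigma$ is not empty, it is the bifurcation surface
of a non-degenerate Killing horizon. That is, $N=0$, $dN\neq0$ and
$\omega=\Omega_H$ is constant on $\Hor$, and the even extensions of
$\gamma$, $\omega$ and the odd extension of $N$ across $\Hor$ are smooth.
\item The weak energy condition holds: the Einstein tensor satisfies
$G(v,v)\ge0$ for all causal vectors $v$.
\end{enumerate}
The metric \eqref{metric} has the Zermelo form
\begin{equation}
 ds^2=N^2\left[-dt^2+h_{ij}(dX^i-W^idt)(dX^j-W^jdt)\right],
 \qquad h=\frac{\gamma}{N^2},\quad W=\omega\,\partial_\varphi .
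\end{equation}
A particle of unit mass coupled to a Randers one-form $A_t\,dt+A$ has the
Hamiltonian $(p-A)(W)+N\sqrt{1+|p-A|_\gamma^2}-A_t$. Its velocity at $p=0$
is
\begin{equation}\label{drift}
 \widetilde W=W-\frac{N A^\sharp}{\sqrt{1+|A|_\gamma^2}} .
\end{equation}
This is the drift of \cite{chanda}, and it equals the wind when $A=0$.
Every causal velocity $v$, including \eqref{drift}, has
$|v-W|_\gamma\le N$. Therefore
\begin{equation}\label{cone}
 \left|\frac{d\varphi}{dt}\right|\le|\omega|+u,\qquad u:=\frac NR .
\end{equation}
In navigation terms, $\omega$ is the angular velocity of the wind and $u$
is the greatest angular velocity of the ship relative to it. Both are
scalars built from the two Killing fields.

\subsection{Areal radius of an orbit}

The space $P$ is homeomorphic to a closed half-plane. Its boundary
$\partial P$ consists of the axis and, for a black hole, the horizon arc,
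also written $\Hor$. I give $P$ the metric
\begin{equation}
 q=R^2m .
\end{equation}
A curve of $q$-length $\ell$ sweeps out a surface of area $2\pi\ell$ in
$\Sigma$. Let $x(p)$ be the $q$-distance from $p$ to the axis. Then
$2\pi x(p)$ is the infimum of the areas of axisymmetric disks spanning the
circle through $p$.

For $r>0$ let $G_r$ be the union of the unbounded components of
$\{x>r\}$. For $p$ off the axis, define the \emph{areal radius} by
\begin{equation}\label{radius}
 \boxed{\ \varrho(p)^2=2\sup\{r:\ p\in G_r\}.\ }
\end{equation}
If the circle can be moved out to infinity without decreasing its least
spanning area, then $\pi\varrho^2$ is exactly that area. In general
$\pi\varrho^2$ is the spanning area at the narrowest point of the best way
out. In flat space $\varrho=R$.

I will need a simple estimate in the asymptotic region. There $q$ is close
to $b^2$ times the Euclidean metric, where $b$ is the cylindrical radius.
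Following a circle $|X|=\text{const}$ to the axis gives $x\le1.1\,b^2$.
Any path to the axis must leave the Euclidean disk of radius $b/2$ about
its starting point, which gives $x\ge b^2/4.1$. It follows that closed
$q$-balls about $y$ of radius less than $x(y)$ are compact. Since $b$
increases along outgoing radial rays, it also follows that
\begin{equation}\label{far}
 y\notin G_r\quad\Longrightarrow\quad x(y)\le5r
 \qquad\text{for all $y$ outside a fixed compact set.}
\end{equation}

\section{Speed limit for the Zermelo wind}
\label{sec:limit}

\begin{theorem}\label{main}
There is a number $C_*$ such that in every admissible spacetime, at every
point off the axis, including points of the horizon,
\begin{equation}\label{limit}
 \boxed{\ |\omega|+\frac NR\le\frac{C_*}{\varrho}.\ }
\end{equation}
In particular, the wind, the RF drift \eqref{drift} for any one-form $A$,
and every causal trajectory satisfy $|d\varphi/dt|\le C_*/\varrho$.
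\end{theorem}

The last sentence follows from \eqref{cone}. The rest of this section
proves \eqref{limit}. The letter $C$ denotes absolute constants that may
change from line to line.

\subsection{Energy conditions in Zermelo form}

Let $n=(\partial_t+\omega\partial_\varphi)/N$ and
$e_\varphi=\partial_\varphi/R$, let $e$ be a unit vector of $m$, and put
$\sigma=d\omega/(2u)$. With all operators taken in the metric $m$, of Gauss
curvature $K_m$, the standard Ricci components of \eqref{metric} are
\begin{equation}\label{ricci}
\begin{aligned}
 \Ric(n,n)&=\frac{\Delta N}{N}+\frac{\nabla N\cdot\nabla R}{NR}-2|\sigma|^2,\\
 \Ric(e_\varphi,e_\varphi)&=-\frac{\Delta R}{R}
   -\frac{\nabla N\cdot\nabla R}{NR}-2|\sigma|^2,\\
 \Ric(e,e)&=K_m-\frac{\Hess N(e,e)}{N}-\frac{\Hess R(e,e)}{R}+2\sigma(e)^2,\\
 |\Ric(n,e_\varphi)|&=R^{-2}\,|\dv(R^2\sigma)|,\qquad
 \Ric(n,e)=\Ric(e_\varphi,e)=0 .
\end{aligned}
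\end{equation}

\begin{lemma}\label{local}
Let $K$ be the Gauss curvature of $q$. In the interior of $P$, with all
operators taken in the metric $q$,
\begin{gather}
 K\ge|\nabla\log R|^2+\frac{|\nabla\omega|^2}{4u^2},\label{curv}\\
 \dv\!\big(R^2\nabla(u\pm\omega)\big)\ge
 \pm\frac{R^2}{u}\,\nabla\omega\cdot\nabla(u\pm\omega),\qquad
 \dv(R^2\nabla u)\ge0 .\label{sub}
\end{gather}
Moreover $(\Sigma,\gamma,N)$ is substatic, which means that
\begin{equation}\label{substatic}
 \mathcal S:=\Ric_\gamma-\frac{\Hess_\gamma N}{N}
 +\frac{\Delta_\gamma N}{N}\,\gamma\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
I compute in the metric $m$. From \eqref{ricci},
$G(n,n)=K_m-\Delta R/R-|\sigma|^2$. Hence
\[
 R^2K=K_m-\Delta\log R=G(n,n)+|\sigma|^2+|\nabla\log R|^2,
\]
which gives \eqref{curv}.

The null vectors $n\pm e_\varphi$ give
\[
 \frac{\Delta N}{N}-\frac{\Delta R}{R}-4|\sigma|^2
 \ge2R^{-2}|\dv(R^2\sigma)| .
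\]
After multiplication by $NR=R^2u$, this reads
\[
 \dv(R^2\nabla u)-\frac{R^2}{u}|\nabla\omega|^2\ge
 \Big|\dv(R^2\nabla\omega)-\frac{R^2}{u}\nabla\omega\cdot\nabla u\Big| .
\]
This implies \eqref{sub}, which is conformally invariant in two dimensions.

Finally, $\mathcal S(e,e_\varphi)=0$ by the symmetry $\varphi\to-\varphi$
of $\gamma$ and $N$, while
\begin{align*}
 \mathcal S(e,e)&=\Ric(n+e,n+e)+2|\sigma|^2-2\sigma(e)^2\ge0,\\
 \mathcal S(e_\varphi,e_\varphi)&=\Delta N/N-\Delta R/R\ge0 .\qedhere
\end{align*}
\end{proof}

The metric $q$ comes from Geroch's reduction \cite{geroch}, and its positive
curvature has been used by Reiris \cite{reiris} to study the shape of
bodies. The functions $\omega\pm u$ are the light ring potentials, whose
critical points were related to the null energy condition in \cite{cbh}.

\subsection{Isoperimetric inequality for the lapse}

Write $\mathcal V(E)=\int_EN\,dV_\gamma$. Borghini and Fogagnolo
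\cite[Theorem A and its corollary]{bf} proved the following for an
asymptotically flat substatic three-manifold with horizon boundary $\Hor$.
If $E$ is a bounded domain with smooth boundary $\Hor\sqcup S$, then
$|S|^{3/2}-|\Hor|^{3/2}\ge6\sqrt\pi\,\mathcal V(E)$. In particular,
\begin{equation}\label{minim}
 \text{no surface enclosing $\Hor$ has smaller area than $\Hor$.}
\end{equation}
I need a variant for regions that do not enclose the horizon, and claim no
novelty for it. The proof follows Brendle's version \cite{brendle} of the
Alexandrov--Bakelman--Pucci method, a route suggested in \cite{bf}.

\begin{lemma}\label{iso}
If $D\subset P$ is compact and its frontier in $P$ has $q$-length at most
$\ell$, then
\begin{equation}\label{isoP}
 \int_Du\,dA_q\le\ell^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
I first show that a compact connected smooth domain $E\subset\{N>0\}$ in
$\Sigma$ satisfies
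\begin{equation}\label{isoS}
 6\sqrt\pi\,\mathcal V(E)\le|\partial E|^{3/2}.
\end{equation}
The Zermelo metric $h$ is complete on $\{N>0\}$. With $\psi=\log N$, the
conformal transformation laws give
\[
 \mathcal S=\Ric_h-2\Hess_h\psi+2\,d\psi\otimes d\psi,\qquad
 N\,dV_\gamma=N^4dV_h .
\]
Put $3k=|\partial E|/\mathcal V(E)$, and solve
$\dv_\gamma(N\nabla f)=3kN$ in $E$ with $N\partial_\nu f=1$ on
$\partial E$. In terms of $h$, the outward normal derivative of $f$ is $1$,
and
\begin{equation}\label{neumann}
 \Delta_hf+2h(\nabla\psi,\nabla f)=3kN^2 .
\end{equation}

Fix $0<\varepsilon<1$. For large $T$ let $Y_T$ be the set of points $y$ of
the asymptotic end with $\varepsilon T<d_h(p,y)<T$ for all $p\in E$. Its
$h$-volume is $\frac{4\pi}{3}(1-\varepsilon^3+o(1))T^3$. For $y\in Y_T$,
the function $Tf+\frac12d_h(\cdot,y)^2$ attains its minimum over $E$ at an
interior point $p$, because of the boundary condition. Put
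$\Phi_t(p)=\exp_p(t\nabla f)$. By the first and second variation formulas,
$c(t)=\Phi_t(p)$ is a minimizing geodesic with $c(T)=y$, and $D\Phi_t(p)$
is invertible for $0\le t<T$. These are the lemmas of
\cite[Section 2]{brendle} that use no curvature assumption.

Let $J(t)$ be the matrix of $D\Phi_t(p)$ in parallel orthonormal frames
whose first vector is tangent to $c$. Then $Q=J'J^{-1}$ is symmetric and
$Q(0)=\Hess_hf$. With $\tau=Q_{22}+Q_{33}$, the Riccati equation gives
\[
 Q_{11}'\le-Q_{11}^2,\qquad
 \tau'\le-\tfrac12\tau^2-\Ric_h(\dot c,\dot c).
\]
Set $\vartheta=(\tau+2\psi')/N^2$ and $\lambda(t)=\int_0^tN^2dt$. Then
\[
 \frac{d\vartheta}{d\lambda}\le-\frac12\vartheta^2
 -\frac{\mathcal S(\dot c,\dot c)}{N^4}\le-\frac12\vartheta^2 .
\]
Thus $\exp\int Q_{11}dt$ is concave in $t$, and
$\exp\frac12\int\vartheta\,d\lambda$ is concave in $\lambda$. Bounding each
by its initial tangent line gives
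\[
 N(y)^2\det J(T)\le N(p)^4\,\frac{1+TQ_{11}(0)}{N(p)^2}
 \Big(1+\tfrac12\lambda(T)\vartheta(0)\Big)^2,
\]
where $1+TQ_{11}(0)$ and $1+\frac12\lambda(T)\vartheta(0)$ are
non-negative.

The geodesic $c$ is minimizing and has speed at least $\varepsilon$. So the
time at which it last leaves a given coordinate ball is bounded
independently of $T$. Hence $\lambda(T)/T\to1$ and $N(y)\to1$ uniformly as
$T\to\infty$. Equation \eqref{neumann} says that
$Q_{11}(0)/N(p)^2+\vartheta(0)=3k$. The arithmetic-geometric mean
inequality now gives
\[
 \det J(T)\le(1+o(1))\,N(p)^4(kT)^3 .
\]
Integrate over the minimum points $p$, and let $T\to\infty$ and then
$\varepsilon\to0$. The result is $4\pi/3\le k^3\mathcal V(E)$, which is
\eqref{isoS}.

By summing over components and approximating, \eqref{isoS} extends to
bounded sets of finite perimeter at positive distance from $\Hor$. Now let
$E$ be the solid swept out by $D$. Its perimeter in the interior of
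$\Sigma$ is at most $2\pi\ell$. Removing a thin collar of $\Hor$ adds, in
the limit, the area of the trace of $E$ on $\Hor$. This area is also at
most $2\pi\ell$, since otherwise attaching $E$ to the black hole would
contradict \eqref{minim}. As $\mathcal V(E)=2\pi\int_Du\,dA_q$, we obtain
$\int_Du\,dA_q\le\frac23\ell^{3/2}$.
\end{proof}

\subsection{Variation of the wind on a ball}

From now on, lengths, areas and operators on $P$ refer to $q$. Let $B(y,t)$
be the closed ball of radius $t<x(y)$. Let $Z(y,t)$ be the \emph{filled
ball}, the union of $B(y,t)$ and the bounded components of its complement,
and let $\Lambda(y,t)$ be the frontier of $Z(y,t)$ in $P$. I will use the
following facts.
\begin{itemize}
\item $Z(y,t)$ is compact and connected, and misses the axis.
\item $\Lambda(y,t)$ lies at distance exactly $t$ from $y$. It is
connected, because a half-plane is unicoherent: if it is the union of two
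closed connected sets, their intersection is connected.
\item A compact set whose frontier lies in $B(y,t)$ is contained in
$Z(y,t)$, since the unbounded component of the complement of $B(y,t)$
cannot enter it.
\end{itemize}
Fix $s>0$. A point $y$ with $x(y)>100s$ is called \emph{thick} if $B(y,s)$
has area at least $s^2/100$, and \emph{thin} otherwise.

\begin{lemma}\label{ball}
If $y$ is thick, then
\begin{equation}
 \sup_{Z(y,s)}u+\osc_{Z(y,s)}\omega\le\frac{C}{s^2}\int_{B(y,4s)}u\,dA .
\end{equation}
\end{lemma}

\begin{proof}
Rescale $q$ so that $s=1$, which preserves \eqref{curv} and \eqref{sub}.
If there is a horizon, double the surface across it and extend $R$, $u$,
$\omega$ evenly. The doubled metric is smooth away from the axis and has
$K\ge0$. On $\Hor$ the inward normal derivative of $u$ is positive, so the
Lipschitz extension of $u$ still satisfies $\dv(R^2\nabla u)\ge0$ weakly.
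Write $B_t$ for the ball about $y$ in the doubled surface. It is compact
for $t\le100$, and $\int_{B_t}u\le2\int_{B(y,t)}u$.

\emph{Step 1: total curvature.} By the Fiala--Hartman inequality
\cite{hartman,sst}, the area $a(t)$ of $B_t$ satisfies
$a''\le2\pi-\int_{B_t}K$ in the sense of distributions, with
$a(0)=a'(0)=0$. Hence $0\le a(8)\le64\pi-8\int_{B_4}K$. Together with
\eqref{curv}, this gives
\begin{equation}\label{energy}
 \int_{B_4}\Big(|\nabla\log R|^2+\frac{|\nabla\omega|^2}{4u^2}\Big)dA\le8\pi .
\end{equation}

\emph{Step 2: integrability of $R$.} By thickness and the Bishop--Gromov
inequality, balls of radius $t\le20$ centred in $B_{20}$ have area between
$t^2/C$ and $\pi t^2$. Buser's Poincar\'e inequality \cite{buser} and the
Sobolev inequality that follows from it \cite{hk} therefore hold with
absolute constants:
\begin{equation}\label{sobolev}
 \|f-\bar f\|_{L^2(B_4)}\le C\|\nabla f\|_{L^2(B_4)},\qquad
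 \|g\|_2\le C\|\nabla g\|_1 .
\end{equation}
Here $\bar f$ is the mean over $B_4$, and $g$ has compact support in the
interior of $B_4$. Applying the second inequality to $|g|^3$ gives
$\|g\|_6\le C\|\nabla g\|_{3/2}$.

The same inequality bounds the area $\mu(t)$ of $\{|g|>t\}$ by $C$ times
the square of its perimeter. With $I(t)=\int_{|g|=t}|\nabla g|$, the coarea
formula then gives $\mu\le-C\mu'I$ almost everywhere. By Cauchy--Schwarz,
\[
 t^2\le\int_0^tI\,\int_0^t\frac1I\le
 C\,\|\nabla g\|_2^2\,\log\frac{a(4)}{\mu(t)} .
\]
Take for $g$ the function $\log R-\overline{\log R}$ times a cutoff equal
to $1$ on $B_3$. By \eqref{energy} and \eqref{sobolev},
$\|\nabla g\|_2\le C$. So $\mu(t)\le Ce^{-t^2/C}$, and
\begin{equation}\label{weight}
 \|R\|_{L^6(B_3)}\,\|R^{-1}\|_{L^6(B_3)}\le C .
\end{equation}

\emph{Step 3: the bound on $u$.} I use Moser iteration in Trudinger's form
for unbounded coefficients \cite{trudinger}. For $k\ge1$ the function
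$v=u^k$ is a non-negative subsolution. Testing against $\chi^2v$, for a
cutoff $\chi$ supported in $B_3$, gives
$\|R\nabla(\chi v)\|_2\le\|Rv\nabla\chi\|_2$. H\"older's inequality and
\eqref{weight} yield
\[
 \|\chi v\|_6\le C\|\nabla(\chi v)\|_{3/2}
 \le C\|R^{-1}\|_6\|R\|_6\|v\nabla\chi\|_3\le C\|v\nabla\chi\|_3 .
\]
Iterating with $k=1,2,4,\dots$ gives, for $2\le t<t'\le3$,
\[
 \sup_{B_t}u\le\frac{C\|u\|_{L^3(B_{t'})}}{(t'-t)^2}
 \le\frac12\sup_{B_{t'}}u+\frac{C}{(t'-t)^6}\int_{B_3}u .
\]
Apply this along the radii $t_j=3-(0.9)^j$. Since $2(0.9)^6>1$, the
resulting series converges, and
\begin{equation}\label{supu}
 M:=\sup_{B_2}u\le C\int_{B_3}u .
\end{equation}

\emph{Step 4: the bound on $\omega$.} By \eqref{energy},
$\int_{B_2}|\nabla\omega|\le CM$. The coarea formula gives $t\in(1,2)$ for
which the distance circle of radius $t$ has finite length, and the integral
of $|\nabla\omega|$ over it is at most $CM$. Its subset
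$\Lambda=\Lambda(y,t)$ is connected, so $\osc_\Lambda\omega\le CM$.

Return to the undoubled surface. The functions $u\pm\omega$ have no local
maximum on $\Hor$, because their inward normal derivatives there are
positive. Off $\Hor$ they obey the strong maximum principle, by
\eqref{sub}. Their maxima over $Z(y,t)$ are therefore attained on
$\Lambda$. For $y_1,y_2\in Z(y,t)$ this gives
\[
 \omega(y_1)-\omega(y_2)+u(y_1)+u(y_2)\le\osc_\Lambda\omega+2M\le CM .
\]
Since $Z(y,1)\subset Z(y,t)$, the lemma follows from \eqref{supu}.
\end{proof}

Thin points lie in narrow tubes of $P$. The next lemma covers such a tube
by a filled ball centred near its mouth.

\begin{lemma}\label{thin}
Let $\Gamma$ be a path that meets the axis, and let $D\supset\Gamma$ be a
compact set whose frontier in $P$ lies in $\Gamma$. For each
$y_0\in D\cap G_{900s}$ there is a thick point $y\in D$ with $x(y)>800s$
and $y_0\in Z(y,s/2)$.
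\end{lemma}

\begin{proof}
Start with $y=y_0$, which has all the required properties except possibly
thickness. Suppose $y$ is thin. By the coarea formula, some distance circle
about $y$ of radius $t\in(s/2,s)$ has length at most $s/50$. Put
$Z=Z(y,t)$ and $\Lambda=\Lambda(y,t)$. Being connected, $\Lambda$ has
diameter at most $s/50$.

The set $\Lambda$ meets $D$. If it did not, $\Gamma$ would miss $\Lambda$.
As $\Gamma$ reaches the axis, it would then miss $Z$. The connected set $Z$
would contain $y\in D$ and miss the frontier of $D$, forcing
$\Lambda\subset Z\subset D$, a contradiction.

Choose $y'\in\Lambda\cap D$. Then $\Lambda\subset B(y',s/2)$, so
$y_0\in Z\subset Z(y',s/2)$. The component of $G_{900s}$ containing $y_0$
is unbounded and so meets $\Lambda$, which gives $x(y')>899s$. Every path
from $y$ to the axis crosses $\Lambda$, so
\[
 x(y)\ge\frac s2+x(y')-\frac{s}{50} .
\]
Replace $y$ by $y'$. Each replacement lowers $x$ by at least $s/4$, so the
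process stops at a thick point.
\end{proof}

\subsection{Variation of the wind across one scale}

The path from $G_r$ to $G_{2r}$ may be arbitrarily long compared with $r$,
as in the throat of a nearly extreme black hole. So it is not enough to
count balls. Instead I enclose the whole path by a short curve, and then
apply Lemma~\ref{iso} to all the balls together.

Let $P_*\subset P$ be the part inside a large coordinate semicircle $S$,
chosen so that \eqref{far} holds near $S$.

\begin{lemma}\label{scale}
Let $z\in P_*\cap G_r$ and $z\notin G_{2r}$. Then there is a point
$z'\in S\cup(P_*\cap G_{2r})$ such that
\begin{equation}
 u(z)+|\omega(z)-\omega(z')|\le Cr^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a short enclosing curve.} Identify $P$ with a closed
half-plane. Let $\Gamma$ be a piecewise smooth path with both ends on
$\partial P$, and close it up by a segment of $\partial P$. Define
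$D(\Gamma)$ as the union of $\Gamma$ and the closure of the set of interior
points about which this loop has odd winding number. Then $D(\Gamma)$ is
compact, and its frontier in $P$ lies in $\Gamma$.

Put $\delta=r/10$. Triangulate $P_*$ so finely that all diameters and edge
lengths are less than $\delta$, and \eqref{far} holds on the triangles that
meet $S$. Let $F$ be the union of the closed triangles not contained in
$G_{2r}$, so that $z\in F$. Let $E_i$ be the boundary edges of $F$ that do
not lie in $\partial P$. They are of two kinds.
\begin{itemize}
\item If $E_i\subset S$, its triangle contains a point outside $G_{2r}$.
By \eqref{far}, $x\le10r+\delta$ on $E_i$.
\item Otherwise $E_i$ is shared with a triangle contained in $G_{2r}$. Its
triangle in $F$ then meets $G_{2r}$ without lying in it, and so contains a
point with $x\le2r$. Hence $x\le2r+\delta$ on $E_i$.
\end{itemize}
In both cases the vertices of $E_i$ lie in $S\cup(P_*\cap G_{2r})$.

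For each such vertex $v$ choose a piecewise smooth path $c_v$ from $v$ to
the axis, of length at most $x(v)+\delta$. For each edge $E_i$ with ends
$v,v'$, form the path $c_v\cup E_i\cup c_{v'}$. Take also the path $c_v$
alone for each vertex $v$ that belongs to an odd number of the $E_i$. Such
a vertex lies on $\partial P$. All these paths meet the axis, have both
ends on $\partial P$, and have length at most $21r$.

Modulo $2$ these paths sum to $\sum E_i$. Winding numbers are additive, so
almost every point of $F$ lies in one of the corresponding sets
$D(\Gamma)$. These sets are closed and finite in number, so they cover $F$.
Fix one of the paths $\Gamma$ with $z\in D:=D(\Gamma)$.

\emph{Step 2: a path inside $D$.} The component of $G_r$ containing $z$ is
unbounded. So $z$ is joined within $D\cap G_r$ to a point $w\in\Gamma$. If
$w$ lies on $c_v$, continue along $c_v$ to $v$. If $w$ lies on the edge,
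continue to one of its ends. Since $c_v$ is minimizing up to $\delta$, in
either case $x\ge x(w)-\delta>0.9r$ along the continuation. We obtain a
path
\[
 \beta\subset D\cap G_{0.9r}
\]
from $z$ to a vertex $z'\in S\cup(P_*\cap G_{2r})$.

\emph{Step 3: summation.} Put $s=r/1000$. Among the thick points of $D$
with $x>800s$, choose a maximal family $\{y_i\}$ with mutual distances at
least $s/2$. It is finite. By Lemma~\ref{thin}, the sets $Z(y_i,s)$ cover
$\beta$. Since $\omega(\beta)$ is an interval, Lemma~\ref{ball} gives
\[
 u(z)+\osc_\beta\omega\le\frac{C}{s^2}\sum_i\int_{B(y_i,4s)}u\,dA
 \le\frac{C}{s^2}\int_{\bigcup_iB(y_i,4s)}u\,dA .
\]
The second inequality holds because the balls have bounded overlap, by the
Bishop--Gromov inequality in the doubled surface.

A point of $\bigcup_iB(y_i,4s)$ outside $D$ lies within $4s$ of a point of
$\Gamma$ at which $x>700s$. As $\Gamma$ has length at most $21000s$, all
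such points are covered by an absolutely bounded number of balls of radius
$5s$, centred at points with $x>700s$. Since $K\ge0$, each of these lies in
a concentric ball of radius less than $6s$ whose frontier has length at
most $12\pi s$. Applying Lemma~\ref{iso} to these balls and to $D$, we find
\[
 \int_{\bigcup_iB(y_i,4s)}u\,dA\le(21r)^{3/2}+Cs^{3/2}\le Cr^{3/2}.
\]
This proves the lemma.
\end{proof}

\subsection{Proof of the speed limit}

Let $p$ be off the axis and let $\varepsilon>0$. Choose $S$ so large that
$p\in P_*$ and $|\omega|<\varepsilon$ on $S$. Put $r_0=\varrho(p)^2/3$ and
$r_j=2^jr_0$. By \eqref{radius}, $p\in G_{r_0}$ and $p\notin G_{r_1}$.

Set $z_0=p$. Given $z_j\in P_*\cap G_{r_j}$, put $z_{j+1}=z_j$ if
$z_j\in G_{r_{j+1}}$. Otherwise let $z_{j+1}$ be the point given by
Lemma~\ref{scale} with $r=r_j$, and stop if it lies on $S$. The process
does stop, because $x$ is bounded on $P_*$. The first step uses
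Lemma~\ref{scale}, and so also bounds $u(p)$. Therefore
\[
 u(p)+|\omega(p)|\le\varepsilon+C\sum_{j\ge0}r_j^{-1/2}
 \le\varepsilon+\frac{C}{\varrho(p)} .
\]
Letting $\varepsilon\to0$ proves Theorem~\ref{main}. \qed

\section{Rotating black holes}

I now apply the speed limit to an admissible spacetime with a horizon of
area $\Ar$. The horizon arc has $q$-length $L=\Ar/2\pi$. By \eqref{minim},
\begin{equation}\label{ns}
 \text{every path from the north axis to the south axis has length at least $L$.}
\end{equation}

\subsection{Horizon velocity}

\begin{corollary}\label{horizon}
Let $v_H=|\Omega_H|\max_{\Hor}R$ be the horizon linear velocity of
\cite{hr}. Then
\begin{equation}
 \boxed{\ \Omega_H^2\,\Ar\le2\pi C_*^2,\qquad v_H\le\sqrt2\,C_* .\ }
\end{equation}
\end{corollary}

\begin{proof}
Let $\xi\in[0,L]$ be $q$-arc length on $\Hor$. By \eqref{ns},
$x=\min(\xi,L-\xi)$ there. Fix $r<L/2$. The closed $r$-neighbourhoods of
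the north and south axes are disjoint, so no connected subset of
$\{x\le r\}$ joins the two axes. Regard $P_*$ as a rectangle whose sides
are the two axes, $\Hor$ and $S$. By planar duality, a path in $\{x>r\}$
joins $\Hor$ to $S$. This holds for arbitrarily large $S$, and
$\Hor\cap\{x>r\}$ is a single arc. So the midpoint of $\Hor$ lies in $G_r$
for all $r<L/2$, and $\varrho^2=L$ there. The first inequality is
\eqref{limit} at this point.

The second follows from $\max_\Hor R^2\le\Ar/\pi=2L$. Reiris and Gabach
Cl\'ement \cite{rg} proved this for stable horizons with non-zero angular
momentum. I include a derivation that does not need that restriction.

The scalar curvature of $\gamma$ is $2G(n,n)+2|\sigma|_m^2\ge0$. So by
\eqref{minim} and the second variation of area,
$\int_\Hor(|\nabla\alpha|^2+K_\Hor\alpha^2)\ge0$ for $\alpha\ge0$, where
$K_\Hor$ is the Gauss curvature of the horizon. For axisymmetric
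$\alpha=\chi/R$, integration by parts turns this into
\[
 \alpha(0)^2+\alpha(L)^2+
 \int_0^L\Big(\chi'^2-\chi^2(\log R)'^2\Big)d\xi\ge0 .
\]
Choose $\chi^2=\xi(L-\xi)$, so that $\chi'^2=L^2/(4\chi^2)-1$. Near the
poles $R^2\sim2\xi$ and $R^2\sim2(L-\xi)$, so $\alpha^2=L/2$ at each pole.
Now use
\[
 \chi^2(\log R)'^2\ge\pm L(\log R)'-\frac{L^2}{4\chi^2},
\]
with the upper sign before a maximum point of $R$ and the lower sign after
it. Integrating over $[\varepsilon,L-\varepsilon]$ and letting
$\varepsilon\to0$ gives $0\le L\log(2L/\max R^2)$.
\end{proof}

\subsection{Orbital periods}

\begin{corollary}
Suppose the black hole spacetime has an equatorial reflection symmetry, and
write $\Ar=16\pi M_{\rm irr}^2$. Any causal curve that goes once around the
axis in the equatorial plane takes a time
\begin{equation}\label{period}
 \boxed{\ T\ge\frac{4\sqrt2\,\pi}{C_*}\,M_{\rm irr}.\ }
\end{equation}
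\end{corollary}

\begin{proof}
A path from the equator to the axis, together with its mirror image, joins
the two axes. So $x\ge L/2$ on the whole equator by \eqref{ns}, and hence
$\varrho^2\ge L=8M_{\rm irr}^2$ there. Now apply Theorem~\ref{main}.
\end{proof}

Thus a universal lower bound on the period holds with the irreducible mass,
although none holds with the ADM mass \cite{pl}.

\subsection{Kerr metric}

For the Kerr metric, $\Omega_H=a/(r_+^2+a^2)$ and $\Ar=4\pi(r_+^2+a^2)$. At
the equator of the horizon,
\begin{equation}
 |\omega|\,\varrho=\frac{\sqrt2\,|a|}{\sqrt{r_+^2+a^2}}
 \ \longrightarrow\ 1\qquad\text{as } |a|\to M .
\end{equation}
In flat space $u\varrho=1$ everywhere. So each term on the left of
\eqref{limit} separately reaches the size $1/\varrho$. The estimate is
optimal up to its constant, and $C_*\ge1$.

\section{Self-gravitating disks and stars}

Suppose matter moves on circles with angular velocity $\Omega(p)$ in an
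admissible spacetime. Theorem~\ref{main} gives
\begin{equation}
 |\omega(p)|\le\frac{C_*}{\varrho(p)},\qquad
 |\Omega(p)|\le\frac{C_*}{\varrho(p)} .
\end{equation}
For a self-gravitating disk around a black hole, this limits both the wind
and the rotation law. It holds whatever the balance between the dragging
and anti-dragging effects of \cite{jmmp}, and needs no post-Newtonian
expansion. For a uniformly rotating star it gives
$|\Omega|\le C_*/\sup\varrho$, with the supremum taken over the star, for
every equation of state obeying the weak energy condition.

It would not be enough to assume non-negative energy density only for the
observers who drift with the wind. To see this, take
\[
 \gamma=\Big(1+(1+|X|^2)^{-1/2}\Big)^4\,\delta ,
\]
which has positive scalar curvature. Let $\omega_0$ be a smooth
axisymmetric function supported in the unit ball, with $\omega_0(p)=1$ at
some point $p$ off the axis. Choose $N>0$ equal to a constant $N_0$ on that
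ball and to $1$ far away, and put $\omega=\varepsilon N_0\,\omega_0$. Then
$\sigma=\varepsilon R\,d\omega_0/2$ does not depend on $N_0$. For a fixed
small $\varepsilon$ we therefore have $G(n,n)>0$ for every $N_0$. The
radius $\varrho(p)$ does not depend on $N_0$ either, while
$\omega(p)=\varepsilon N_0$ is unbounded.

\section{Conclusion and Discussion}

I have shown that the Zermelo wind, identified with the frame dragging
drift in \cite{chanda}, obeys a speed limit under the weak energy
condition. Its angular velocity times the areal radius of the orbit is
bounded by an absolute constant. The same is true of the RF drift and of
all causal motion. The bound does not involve the mass, the angular
momentum or the matter model. It gives universal bounds on the rotation of
horizons and stars, and on orbital periods.

The proof gives a finite $C_*$, but tracking its constants would produce a
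value far too large for astrophysical use. In particular,
Corollary~\ref{horizon} shows that $v_H$ is bounded but does not decide
whether the bound is the value $1$ proposed in \cite{hr}. The best constant
remains to be found, and it is natural to ask whether
$\Omega_H^2\Ar\le2\pi$, as for the Kerr family. I have not treated
degenerate or multiple horizons, non-circular metrics, or time-dependent
winds.

\end{document}
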